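\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bs}{\boldsymbol}
\newcommand{\uu}{\bs{u}}
\newcommand{\vv}{\bs{v}}
\newcommand{\e}{\bs{e}}
\newcommand{\n}{\bs{n}}
\newcommand{\en}[1]{[\![#1]\!]}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Vanishing viscosity limit: a short proof]
{A short proof of the vanishing viscosity limit for symmetric channel and pipe flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
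We give a short proof of the convergence theorems of Gie, Kelliher, Lopes Filho,
Mazzucato and Nussenzveig Lopes for plane-parallel channel flows and parallel pipe
flows with ill-prepared data. Using their corrector, we obtain all the velocity and
vorticity estimates of those theorems, and the formation of a vortex sheet on the
boundary. The two geometries are treated together, with one pointwise lemma for the
corrector and one energy lemma for the remainder. No vorticity equation is used.
In the channel, the $H^1$ rate improves from $\eps^{1/4}$ to $\eps^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid of viscosity $\eps>0$, which fills a domain $\Omega$ and
adheres to its boundary $\Gamma$, obeys the Navier--Stokes equations
\begin{equation}\label{NSE}
 \pa_t\uu^\eps+\uu^\eps\cdot\nabla\uu^\eps+\nabla p^\eps=\eps\Delta\uu^\eps+\bs f,
 \qquad \dv\uu^\eps=0,\qquad \uu^\eps|_\Gamma=0 .
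\end{equation}
Their inviscid counterpart is the Euler system
\begin{equation}\label{EE}
 \pa_t\uu^0+\uu^0\cdot\nabla\uu^0+\nabla p^0=\bs f,
 \qquad \dv\uu^0=0,\qquad \uu^0\cdot\n|_\Gamma=0,
\end{equation}
where $\n$ is the outer unit normal. Both flows start from the same velocity $\uu_0$.
We allow \emph{ill-prepared} data: $\uu_0$ may slip along $\Gamma$, and no
compatibility condition is imposed on $\bs f$.

The \emph{vanishing viscosity limit} is the assertion that $\uu^\eps\to\uu^0$ in
$L^\infty(0,T;L^2(\Omega))$. The obstacle to proving it is the boundary layer created
by the two different boundary conditions; see \cite{MM} for a survey. Kato \cite{Kato}
characterized the limit by the dissipation near $\Gamma$, and Kelliher
\cite{Kel08,Kel17} by the formation of a vortex sheet on $\Gamma$.

Under symmetry the layer can be described in detail. Circularly symmetric, channel and
pipe flows were analyzed by semigroup and layer potential methods in
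\cite{LMNT,MT08,MT11}. For compatible data, Prandtl expansions were justified in $H^1$
in \cite{MNW,HMNW}, with extensions to variable density in \cite{DLN} and to anisotropic
viscosity in \cite{GMM}. For ill-prepared data, Gie, Kelliher, Lopes Filho, Mazzucato
and Nussenzveig Lopes \cite[Theorems 4.1 and 5.1]{GKLMN} constructed a corrector
$\bs\Theta$, bounded $\vv=\uu^\eps-\uu^0-\bs\Theta$ and each component of $\curl\vv$,
and identified the limit of $\curl\uu^\eps$ as a measure. Their proof takes the channel
and the pipe in turn. In each case it estimates the three vorticity equations, with
boundary conditions derived from Lighthill's principle. The corrector is controlled by
separate $L^p$, $H^1$ and $L^1$ arguments.

In this article we prove both theorems at once, from two observations. First, the
corrector and its normal derivative are dominated by a single explicit solution of the
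heat equation. Every bound that we need on $\bs\Theta$, including the $L^1$ bound on
its curl, is read off from this. Second, although the data are ill prepared, $\vv$ has
zero initial and boundary values and a square-integrable source, so it is a strong
solution. Its equation can therefore be tested with the Laplacian of the unknown. This
produces no boundary terms, and the drift is never differentiated in the normal
direction.

The individual tools are known. Estimating tangential derivatives first and then
testing with second normal derivatives is the scheme used for compatible data in
\cite{DLN,GMM}, which follow \cite{MNW,HMNW}. Subtracting an error function is a
classical way to remove a corner singularity; see \cite{CLS} for the Prandtl equations.
The maximum principle is applied to a tangential derivative in
\cite[Section 3]{GKLMN}, and we use Stampacchia's truncation proof of that principle.
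The passage to the vortex sheet is Kelliher's argument \cite{Kel08,Kel17}. What we add
is the pointwise bound of Lemma \ref{L:gauss} and the resulting short route to the
theorems. Beyond the symmetry reduction, we quote only textbook facts on linear
equations and Sobolev spaces.

Section \ref{S:flows} writes the two classes of flows in common coordinates.
Section \ref{S:main} defines the corrector, and states and proves the theorem. The two
linear lemmas are proved in Appendix \ref{S:app}.

\begin{notation}
Throughout, $T>0$ is fixed and $0<\eps\le1$. Constants $C$ may depend on $T$, the
domain, the data and the cut-off $\sigma$ below, but not on $\eps$ or $t$. For scalar,
vector or tensor fields we write
\[
 \|w\|=\|w\|_{L^2(\Omega\times(0,T))},\qquad
 \en{w}=\|w\|_{L^\infty(0,T;L^2(\Omega))}+\eps^{1/2}\|\nabla w\| .
\]
Note that $\|w\|\le C\en{w}$, and that $\en{aw}\le C\en{w}$ for each fixed
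$a\in C^1(\overline\Omega)$.
\end{notation}

\section{Symmetric flows in common coordinates}\label{S:flows}

We use a periodic tangential coordinate $\tau\in\mathbb T$, a normal coordinate
$\eta\in(0,h)$, an orthonormal frame and a scale factor $\rho(\eta)$, chosen as follows.

\begin{itemize}
\item[\textbf{(PCF)}] \textbf{Plane-parallel channel flows.} Here $\Omega=\{0<z<h\}$,
periodic in $x$ and $y$, and
\[
 \tau=x,\qquad \eta=z,\qquad \rho=1,\qquad (\e_1,\e_2,\e_3)=(\e_x,\e_y,\e_z).
\]
\item[\textbf{(PPF)}] \textbf{Parallel pipe flows.} As in \cite[Section 5]{GKLMN},
$\Omega=\{r_L<r<r_R\}$ in cylindrical coordinates $(\phi,x,r)$, periodic in $x$, with
$r_L>0$. We put $h=r_R-r_L$ and
\[
 \tau=\phi,\qquad \eta=r-r_L,\qquad \rho=r,\qquad (\e_1,\e_2,\e_3)=(\e_\phi,\e_x,\e_r).
\]
\end{itemize}

In both cases $\Gamma=\{\eta=0\}\cup\{\eta=h\}$, and $d=\min(\eta,h-\eta)$ is the
distance to $\Gamma$. The volume element does not depend on $\tau$. A field is
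\emph{symmetric} if it has the form $\bs a=a_1(\eta,t)\e_1+a_2(\tau,\eta,t)\e_2$.
With $c=\rho'/\rho$, such a field satisfies
\begin{equation}\label{curl}
 \curl\bs a=-\pa_\eta a_2\,\e_1+(\pa_\eta a_1+ca_1)\,\e_2+\rho^{-1}\pa_\tau a_2\,\e_3 .
\end{equation}
On scalar functions of $(\tau,\eta)$, the Laplacian $\Delta$ and the flat operator
$\Delta_0=\pa_\tau^2+\pa_\eta^2$ are related by
\begin{equation}\label{lap}
 \Delta-\Delta_0=c\,\pa_\eta+(\rho^{-2}-1)\pa_\tau^2 .
\end{equation}
This difference vanishes in the channel.

For symmetric data, \eqref{NSE} reduces to
\begin{equation}\label{red}
 \left\{\begin{aligned}
 &\pa_tu_1^\eps-\eps\Delta u_1^\eps+\eps c^2u_1^\eps=f_1,\\
 &\pa_tu_2^\eps+\rho^{-1}u_1^\eps\,\pa_\tau u_2^\eps-\eps\Delta u_2^\eps=f_2,
 \end{aligned}\right.
 \qquad \uu^\eps|_\Gamma=0,\quad \uu^\eps|_{t=0}=\uu_0 .
\end{equation}
The pressure is constant in the channel and balances the centrifugal term in the pipe.
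The two equations are linear when solved in order, and $\uu^\eps$ denotes their solution
in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$. Testing the first equation with $u_1^\eps$ gives
$\|u_1^\eps\|\le C$. The Euler system \eqref{EE} reduces to \eqref{red} with $\eps=0$
and no boundary condition.

We assume that $\uu_0$ and $\bs f$ are symmetric and that
\begin{equation}\label{data}
 \uu_0\in C^5(\overline\Omega),\qquad \bs f\in C([0,T];C^5(\overline\Omega)).
\end{equation}
The hypothesis of \cite{GKLMN}, namely $H^k$ regularity for a sufficiently large $k$,
implies \eqref{data} once $k\ge7$. One finds $u_1^0$ by integrating $f_1$ in time, and
then $u_2^0$ by integrating $f_2$ along the curves $\dot\tau=u_1^0/\rho$, $\dot\eta=0$.
Hence $\uu^0\in C([0,T];C^5)$ and $\pa_t\uu^0\in C([0,T];C^4)$.

\section{Channel and pipe flows at small viscosity}\label{S:main}

\subsection{The corrector and the convergence theorem}

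Given $U(\eta,t)$, $G(\tau,\eta,t)$ and $g(\tau,t)$, let $\Psi[U,G,g]$ be the solution
in $C([0,T];L^2)\cap L^2(0,T;H^1)$ of the half-space problem
\begin{equation}\label{half}
 \pa_t\Psi+U\pa_\tau\Psi-\eps\Delta_0\Psi=G\quad(\eta>0),\qquad
 \Psi|_{\eta=0}=g,\qquad \Psi|_{t=0}=0 .
\end{equation}
Its existence and uniqueness are part of Lemma \ref{L:gauss}. Fix
$\sigma\in C^\infty([0,h])$ with $\sigma=1$ near $0$ and $\sigma=0$ near $h$, and put
$\sigma_L(\eta)=\sigma(\eta)$ and $\sigma_R(\eta)=\sigma(h-\eta)$.

The corrector $\bs\Theta=\Theta_1\e_1+\Theta_2\e_2$ of \cite{GKLMN} is defined for
$i=1$, and then for $i=2$, by
\begin{equation}\label{Theta}
 \Theta_i=\sigma_L\Theta_{i,L}+\sigma_R\Theta_{i,R},\qquad
 \Theta_{i,L}=\Psi\big[U_i,\,G_i,\,-u_i^0|_{\eta=0}\big],
\end{equation}
where
\begin{equation}\label{UG}
 U_1=G_1=0,\qquad U_2=\rho^{-1}(u_1^0+\Theta_1),\qquad
 G_2=-\rho^{-1}\Theta_1\,\pa_\tau u_2^0 .
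\end{equation}
The function $\Theta_{i,R}$ solves the same equation in $\{\eta<h\}$, with boundary
value $-u_i^0|_{\eta=h}$. In each half-space, $U_2$ and $G_2$ are continued by zero
beyond the opposite wall. By uniqueness $\Theta_1$ is independent of $\tau$. By
construction $\bs\Theta=-\uu^0$ on $\Gamma$ and $\bs\Theta=0$ at $t=0$. We set
\[
 \vv=\uu^\eps-\uu^0-\bs\Theta,\qquad
 \bs\omega=\curl\vv=\omega_1\e_1+\omega_2\e_2+\omega_3\e_3 .
\]

\begin{theorem}\label{T}
Assume \eqref{data}. Let $\delta=\eps$ for {\rm(PCF)} and $\delta=\eps^{3/4}$ for
{\rm(PPF)}. Then
\begin{align}
 \en{\vv}+\en{\omega_3}&\le C\delta,\label{T1}\\
 \en{\omega_1}+\en{\omega_2}+\en{\bs\omega}&\le C\eps^{-1/2}\delta,\label{T2}\\
 \|\vv\|_{L^\infty(0,T;H^1)}+\eps^{1/2}\|\vv\|_{L^2(0,T;H^2)}
   &\le C\eps^{-1/2}\delta.\label{T3}
\end{align}
For {\rm(PCF)} one also has
\begin{equation}\label{T4}
 \en{\omega_2}\le C\eps^{3/4}.
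\end{equation}
In both geometries,
\begin{equation}\label{T5}
 \|\uu^\eps-\uu^0\|_{L^\infty(0,T;L^2)}\le C\eps^{1/4},\qquad
 \|\curl\uu^\eps\|_{L^\infty(0,T;L^1)}\le C,
\end{equation}
and, as $\eps\to0$,
\begin{equation}\label{T6}
 \curl\uu^\eps\to\curl\uu^0+(\uu^0\times\n)\mu
 \quad\text{weak$^*$ in }L^\infty(0,T;\mathcal M(\overline\Omega)).
\end{equation}
Here $\mu$ is surface measure on $\Gamma$ and $\mathcal M(\overline\Omega)$ is the space
of Radon measures.
\end{theorem}

For the pipe, $(\omega_1,\omega_2,\omega_3)=(\omega_\phi,\omega_x,\omega_r)$, and these
are the rates of \cite[Theorem 5.1]{GKLMN}. For the channel they are the rates of
\cite[Theorem 4.1]{GKLMN}, except that the bounds on $\omega_1$, on $\bs\omega$ and in
\eqref{T3} are $\eps^{1/2}$ here and $\eps^{1/4}$ there.

\begin{remark}
The continuation of $U_2$ and $G_2$ is left unspecified in \cite{GKLMN}, and the choice
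does not matter. Our proof applies verbatim whenever the continued $U_2(\eta,t)$ and
$\pa_\tau^jG_2$, $j\le3$, are bounded uniformly in $\eps$ and the latter are square
integrable. Also, the arXiv version of \cite[Theorem 4.1]{GKLMN} prints $\uu_0\times\n$
in \eqref{T6}. This is a misprint for $\uu^0\times\n$, as Corollary C.2 there shows.
\end{remark}

\subsection{Bounds on the corrector}

With $\erfc y=\frac{2}{\sqrt\pi}\int_y^\infty e^{-s^2}ds$, define for $\eta\in\mathbb R$
\begin{equation}\label{B}
 E(\eta,t)=\erfc\frac{\eta}{\sqrt{4\eps t}},\qquad B(\eta,t)=E(\eta,t)+E(h-\eta,t).
\end{equation}
The barrier $B$ is invariant under $\eta\mapsto h-\eta$, so it serves for both walls.
Since $\erfc y\le e^{-y^2}$ for $y\ge0$, we have $B\le2e^{-d^2/(4\eps t)}$ in $\Omega$.

\begin{proposition}\label{P}
For $i=1,2$, the following hold in $\Omega\times(0,T)$:
\begin{equation}\label{pt}
 \sum_{j\le3}|\pa_\tau^j\Theta_i|
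 +\sqrt{\eps t}\,\sum_{j\le1}|\pa_\eta\pa_\tau^j\Theta_i|\le Ce^{-d^2/(8\eps t)},
\end{equation}
\begin{equation}\label{eqTheta}
 \pa_t\Theta_i+U_i\pa_\tau\Theta_i-\eps\Delta_0\Theta_i=G_i+R_i,
 \qquad |R_i|+|\pa_\tau R_i|\le C\eps^2 .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{L:gauss} applies to $\Theta_{1,L}$ and, after reflection, to $\Theta_{1,R}$.
It gives $|\Theta_1|\le CB$. Hence $|U_2|\le C$ and $|\pa_\tau^jG_2|\le CB$ for $j\le3$,
so the lemma applies to $\Theta_{2,L}$ and $\Theta_{2,R}$ as well. Thus these four
functions satisfy \eqref{pt}, and therefore so do $\Theta_1$ and $\Theta_2$.

By the product rule, the equation in \eqref{eqTheta} holds with
\[
 R_i=(\sigma_L+\sigma_R-1)G_i
 -\eps\sum_{*=L,R}\big(2\sigma_*'\,\pa_\eta\Theta_{i,*}+\sigma_*''\,\Theta_{i,*}\big).
\]
This is supported in $\{d\ge a\}$ for some $a>0$ depending only on $\sigma$. There,
$|R_i|+|\pa_\tau R_i|\le C(\eps t)^{-1/2}e^{-a^2/(8\eps t)}\le C\eps^2$.
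\end{proof}

The Gaussian in \eqref{pt} has $L^p(\Omega)$ norm at most $C(\eps t)^{1/(2p)}$.
Consequently
\begin{equation}\label{Lp}
 \|\Theta_i(t)\|_{L^2}\le C\eps^{1/4},\qquad
 \|\pa_\eta\Theta_i(t)\|_{L^1}\le C,\qquad
 \|\pa_\eta\pa_\tau^j\Theta_i(t)\|_{L^2}\le C(\eps t)^{-1/4}\quad(j\le1).
\end{equation}

\subsection{Proof of Theorem \ref{T}}

Put $U=u_1^\eps/\rho=U_2+v_1/\rho$. We subtract the Euler equations and
\eqref{eqTheta} from \eqref{red}. The term $G_2$ cancels, and we obtain
\begin{align}
 \pa_tv_1-\eps\Delta v_1&=F_1:=P_1-\eps c^2u_1^\eps,\label{v1}\\
 \pa_tv_2+U\pa_\tau v_2-\eps\Delta v_2
   &=F_2:=P_2-\rho^{-1}v_1\,\pa_\tau(u_2^0+\Theta_2),\label{v2}
\end{align}
where
\[
 P_i=\eps\Delta u_i^0+\eps(\Delta-\Delta_0)\Theta_i-R_i .
\]
Each $v_i$ lies in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$ and vanishes at $t=0$. We have
\begin{equation}\label{Pest}
 \|P_i\|+\|\pa_\tau P_i\|\le C\delta .
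\end{equation}
Indeed, the first and last terms of $P_i$ contribute $O(\eps)$. The middle term is zero
in the channel. In the pipe it contributes $O(\eps^{3/4})$, by \eqref{lap}, \eqref{pt}
and \eqref{Lp}, since $t^{-1/4}\in L^2(0,T)$.

\smallskip\noindent\emph{Step 1: the estimates \eqref{T1}--\eqref{T3}.}
We have $\|F_1\|\le C\delta$ and $\pa_\tau F_1=0$, so Lemma \ref{L:energy}(a) gives
\begin{equation}\label{est1}
 \en{v_1}+\eps^{1/2}\en{\nabla v_1}\le C\delta .
\end{equation}
The function $v_1$ depends only on $(\eta,t)$ and vanishes at $\eta=0$. Therefore
\[
 |v_1|\le C\|\nabla v_1(t)\|_{L^2}\le C\eps^{-1/2}\delta\le C,
\]
and $U$ is bounded uniformly in $\eps$. By \eqref{pt}, the first two $\tau$-derivatives
of $u_2^0+\Theta_2$ are uniformly bounded too. Hence \eqref{Pest} and \eqref{est1} yield
$\|F_2\|+\|\pa_\tau F_2\|\le C\delta$, and Lemma \ref{L:energy}(a) gives
\begin{equation}\label{est2}
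 \en{v_2}+\en{\pa_\tau v_2}+\eps^{1/2}\en{\nabla v_2}\le C\delta .
\end{equation}
The frame, $\rho^{-1}$ and $c$ are smooth on $\overline\Omega$. So
\eqref{T1}--\eqref{T3} follow from \eqref{est1}, \eqref{est2} and \eqref{curl}.

\smallskip\noindent\emph{Step 2: the estimate \eqref{T4}.}
In the channel, $\omega_2=\pa_\eta v_1$ and $F_1=\eps\pa_\eta^2u_1^0-R_1$. Let
\[
 Q=\eps\min(1,d/\sqrt\eps\,)\,\pa_\eta^2u_1^0 .
\]
This function vanishes on $\Gamma$. The cut-off differs from $1$ only on a set of volume
$O(\sqrt\eps)$, where its gradient has size $\eps^{-1/2}$. Thus
$\|F_1-Q\|\le C\eps^{5/4}$ and $\|\nabla Q\|\le C\eps^{3/4}$. Lemma \ref{L:energy}(b)
gives $\en{\nabla v_1}\le C\eps^{3/4}$.

\smallskip\noindent\emph{Step 3: the limit.}
Let $\bs a=\uu^\eps-\uu^0=\vv+\bs\Theta$. By \eqref{T1} and \eqref{Lp},
$\|\bs a(t)\|_{L^2}\le C\eps^{1/4}$. By \eqref{T2}, \eqref{curl}, \eqref{pt} and
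\eqref{Lp}, $\|\curl\bs a(t)\|_{L^1}\le C$. This proves \eqref{T5}, and shows that the
measures
\[
 \bs m^\eps(t)=\curl\bs a(t)-(\uu^0(t)\times\n)\mu
\]
have uniformly bounded total variation. On $\Gamma$ we have
$\n\times\bs a=\uu^0\times\n$. Green's formula therefore gives, for every smooth
periodic field $\bs\varphi$ on $\overline\Omega$,
\[
 |\langle\bs m^\eps(t),\bs\varphi\rangle|
 =\Big|\int_\Omega\bs a(t)\cdot\curl\bs\varphi\Big|
 \le C\eps^{1/4}\|\curl\bs\varphi\|_{L^2}.
\]
Finite sums of such fields, with coefficients in $L^1(0,T)$, are dense in
$L^1(0,T;C(\overline\Omega))$. Together with the uniform bound, this proves
\eqref{T6}. \qed

\begin{remark}
The rate $\eps^{1/4}$ in \eqref{T5} is optimal unless $\uu^0$ vanishes on
$\Gamma\times(0,T)$. Indeed, the trace inequality, \eqref{T3}, \eqref{pt} and
\eqref{Lp} give
\[
 \|\uu^0(t)\|_{L^2(\Gamma)}^2\le C\|\bs a(t)\|_{H^1}\|\bs a(t)\|_{L^2}
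 \le C(\eps t)^{-1/4}\|\bs a(t)\|_{L^2}.
\]
\end{remark}

\appendix
\section{Drift-diffusion equations}\label{S:app}

We use the following standard facts. Let $D$ be $\Omega$, or the half-space
$\mathbb T\times(0,\infty)$, in which case $\Delta$ means $\Delta_0$. Let $U(\eta,t)$ be
bounded and let $F=F(\tau,\eta,t)$ belong to $L^2(D\times(0,T))$. Then the problem
\begin{equation}\label{lin}
 \pa_tw+U\pa_\tau w-\eps\Delta w=F,\qquad w|_{\pa D}=0,\qquad w|_{t=0}=0
\end{equation}
has a unique weak solution in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$. This solution is
\emph{strong}: $\pa_tw$ and $\nabla^2w$ belong to $L^2(D\times(0,T))$. These statements
are Lions' existence theorem and the $L^2$ regularity of the heat equation, applied
with source $F-U\pa_\tau w$; see \cite[Chapter 10]{Brezis}.

The coefficients of \eqref{lin} do not depend on $\tau$. So if $\pa_\tau F\in L^2$,
difference quotients show that $\pa_\tau w$ is the solution with source $\pa_\tau F$.
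For the same reason, $\int_DU\,w\,\pa_\tau w=0$ for every $w\in H^1(D)$.

\subsection{Pointwise bounds in a half-space}

Let $K_t(\eta)=(4\pi\eps t)^{-1/2}e^{-\eta^2/(4\eps t)}$. The functions in \eqref{B} are
\[
 E(t)=2K_t*\mathbf 1_{(-\infty,0)},\qquad B(t)=2K_t*\mathbf 1_{\mathbb R\setminus[0,h]} .
\]
Both solve the heat equation on the line, and $K_s*B(t)=B(t+s)$. Moreover
$E(0,t)=1$, $0<E\le B\le2$, and $B\ge1$ outside $(0,h)$. The elementary bounds
\begin{equation}\label{K}
 K_t\le\sqrt2\,K_{2t},\qquad |\pa_\eta K_t|\le C(\eps t)^{-1/2}K_{2t}
\end{equation}
imply
\begin{equation}\label{EB}
 B(t)\le\sqrt2\,B(2t),\qquad |\pa_\eta E(t)|\le C(\eps t)^{-1/2}B(2t).
\end{equation}

\begin{lemma}\label{L:gauss}
Suppose that $|U|\le M$ and that, for $0\le j\le3$,
\[
 \pa_\tau^jG\in L^2,\qquad |\pa_\tau^jG|\le MB,\qquad
 |\pa_\tau^jg|+|\pa_\tau^{j+2}g|+|\pa_t\pa_\tau^jg|\le M .
\]
Then \eqref{half} has a unique solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. It
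satisfies, with $C=C(M,T)$,
\[
 |\pa_\tau^j\Psi|\le CB(\eta,t)\quad(j\le3),\qquad
 |\pa_\eta\pa_\tau^j\Psi|\le C(\eps t)^{-1/2}B(\eta,2t)\quad(j\le1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal L=\pa_t+U\pa_\tau-\eps\Delta_0$. By scaling,
$\|\pa_\eta^mE(t)\|_{L^2(0,\infty)}=C_m(\eps t)^{1/4-m/2}$. Hence $gE$ lies in the
stated class and has the initial and boundary values required in \eqref{half}. Since
$g$ is independent of $\eta$ and $E$ of $\tau$, we have
$\mathcal L(gE)=(\mathcal Lg)E$. Therefore \eqref{half} is equivalent to $\Psi=gE+w$,
where $w$ solves \eqref{lin} with source
\[
 F=G-(\mathcal Lg)E .
\]
This gives existence and uniqueness. The term $gE$ obeys the asserted bounds, by
\eqref{EB}. It remains to bound $w_j=\pa_\tau^jw$, $j\le3$. This is the strong solution
with source $\pa_\tau^jF$, and $|\pa_\tau^jF|\le NB$ for some $N=N(M)$.

Let $W=\pm w_j-NtB$. Since $\mathcal L(tB)=B$, we have $\mathcal LW\le0$. The functions
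$\nabla W$ and $\Delta_0W$ are square integrable. The positive part satisfies
$W_+\le|w_j|$, so it is square integrable and vanishes at $\eta=0$ and at $t=0$.
Multiply $\mathcal LW\le0$ by $W_+$ and integrate, first in time and then in space. The
drift term drops out, and
\[
 \tfrac12\|W_+(t)\|_{L^2}^2+\eps\int_0^t\|\nabla W_+\|_{L^2}^2\,ds\le0 .
\]
Thus $|w_j|\le NtB$, which proves the first bound.

Now let $j\le1$. For almost every fixed $\tau$, $w_j$ solves the one-dimensional problem
\[
 \pa_tw_j-\eps\pa_\eta^2w_j=H:=\pa_\tau^jF+\eps w_{j+2}-Uw_{j+1}
\]
with zero initial and boundary values. By the first bound, $|H|\le CB$ for $\eta>0$.
Extend $w_j$ and $H$ as odd functions of $\eta$. Because $H$ is bounded and $B\ge1$ for
$\eta<0$, the inequality $|H|\le CB$ then holds on the whole line. Duhamel's formula,
\eqref{K} and \eqref{EB} give
\[
 |\pa_\eta w_j(t)|\le\int_0^t|\pa_\eta K_{t-s}|*|H(s)|\,ds
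 \le C\int_0^t\frac{K_{2(t-s)}*B(2s)}{\sqrt{\eps(t-s)}}\,ds
 =\frac{2Ct}{\sqrt{\eps t}}\,B(2t).
\]
Since $t\le T$, this proves the second bound.
\end{proof}

\subsection{Energy estimates between the walls}

\begin{lemma}\label{L:energy}
Let $w$ solve \eqref{lin} in $D=\Omega$, with $|U|\le M$. The following hold with
$C=C(\Omega,T,M)$.
\begin{itemize}
\item[(a)] If $\pa_\tau F\in L^2$, then
$\en{w}+\en{\pa_\tau w}+\eps^{1/2}\en{\nabla w}\le C(\|F\|+\|\pa_\tau F\|)$.
\item[(b)] If $U=0$ and $Q\in L^2(0,T;H^1_0)$, then
$\en{\nabla w}\le C(\eps^{-1/2}\|F-Q\|+\|\nabla Q\|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Testing \eqref{lin} with $w$ gives
\[
 \frac12\frac d{dt}\|w\|_{L^2}^2+\eps\|\nabla w\|_{L^2}^2=\int_\Omega Fw .
\]
Gr\"onwall's inequality yields $\en{w}\le C\|F\|$. The same estimate for $\pa_\tau w$
reads $\en{\pa_\tau w}\le C\|\pa_\tau F\|$.

Since $w$ is a strong solution, we may also test with $-\Delta w$. For any
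$Q\in L^2(0,T;H^1_0)$,
\[
 \frac12\frac d{dt}\|\nabla w\|_{L^2}^2+\eps\|\Delta w\|_{L^2}^2
 =-\int_\Omega(F-Q-U\pa_\tau w)\,\Delta w+\int_\Omega\nabla Q\cdot\nabla w .
\]
We apply the inequalities of Young and Gr\"onwall, and the elliptic estimate
$\|w\|_{H^2}\le C\|\Delta w\|_{L^2}$ on $H^2\cap H^1_0$, to obtain
\[
 \en{\nabla w}\le C\big(\eps^{-1/2}\|F-Q-U\pa_\tau w\|+\|\nabla Q\|\big).
\]
For $U=0$ this is (b). Taking $Q=0$ and using
$\|U\pa_\tau w\|\le C\|\pa_\tau F\|$ completes the proof of (a).
\end{proof}

\end{document}
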